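\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Wp{\mathcal{W}_p}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand{\KR}[1]{\|#1\|_{\mathrm{KR}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title[Isometric stability of $\mathcal{W}_p(X)$ over graphs]{Sharp isometric stability of Wasserstein spaces\\ over graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp quantitative form of the rigidity theorem of Kiss and Titkos for $p$-Wasserstein spaces over countable graph metric spaces, for all $p\geq1$. If a correspondence between $\Wp(X)$ and $\Wp(Y)$ changes bounded transport costs by at most $\eta\le1/30$, then the graphs are isomorphic, and on every set of diameter at most $D$ the correspondence differs from a push-forward by at most $C_p\,\eta\,D^{p/(p+1)}$. The constant depends on $p$ alone, and both exponents are optimal. We also show that for no $p$ are almost isometries uniformly close to isometries over all graphs.
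\end{abstract}
\maketitle

\section{Introduction}

The $p$-Wasserstein space $\Wp(X)$ consists of the probability measures with finite $p$-th moment on a metric space $(X,\varrho)$, with the optimal transport distance $d_p$. Each isometry $\psi$ of $X$ acts on it by the push-forward $\psi_\#$, and $\Wp(X)$ is called \emph{isometrically rigid} if it has no other isometries. In this paper $X$ is a \emph{graph metric space}: the vertex set of a countable connected graph with the shortest path distance.

Kloeckner \cite{Kloeckner} found that $\mathcal W_2(\mathbb R^n)$ is not rigid, and Geh\'er, Titkos and Virosztek found the same for $\mathcal W_1([0,1])$ \cite{GTV20}. The latter authors proved rigidity over complete graphs \cite{GTV19}. Our starting point is the theorem of Kiss and Titkos \cite{KT} that $\Wp(X)$ is rigid for every graph metric space and every $p\ge1$. More recently, Balogh, Str\"oher, Titkos and Virosztek \cite{BSTV} proved rigidity over a generic compact space, while Alattar, Che and Lenze \cite{ACL} and Lenze \cite{Lenze} determined the isometries over all geodesic Polish spaces for $1<p<\infty$. Qualitative results on Gromov--Hausdorff convergence of Wasserstein spaces can be found in \cite{Alattar,ACL}.

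We ask whether rigidity over graphs survives small errors. An \emph{$\varepsilon$-isometry} is a map which changes distances by at most $\varepsilon$ and whose range is $\varepsilon$-dense. The problem of approximating such maps by isometries goes back to Hyers and Ulam \cite{HU}. For surjections between Banach spaces the error is $O(\varepsilon)$ \cite{Gevirtz}, but for Euclidean balls there is no dimension-free estimate \cite{Matouskova}. For a fixed finite graph, compactness and \cite{KT} give some modulus of stability, with no rate and no control of its dependence on the graph. We know of no earlier quantitative result for graphs.\\

The main result is \textbf{Theorem \ref{t:main}}. Suppose that $\Phi:\Wp(X)\to\Wp(Y)$ is onto and changes $d_p^p$ by at most $\eta\le1/30$ whenever one of the two distances is at most $4$. Then there is a graph isomorphism $\psi:X\to Y$ such that
\[
\big|\Phi(\mu)(\psi(A))-\mu(A)\big|\le C_p\,\eta\,D^{\frac p{p+1}}
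\]
for every $\mu$, every $D\ge1$ and every set $A$ of diameter at most $D$. Neither the number of vertices nor the degrees enter, and both may be infinite. The case $\eta=0$ contains the theorem of \cite{KT}. In \textbf{Corollary \ref{c:main}} we deduce that $\varepsilon$-isometries are $O(\varepsilon^{1/p})$-close to push-forwards, uniformly over graphs of bounded diameter, and that Wasserstein spaces over non-isomorphic graphs are at Gromov--Hausdorff distance at least $1/(62p)$. Section \ref{s:ex} shows that the exponents in the displayed estimate are optimal. It also disproves, for every $p$, the natural conjecture that $\varepsilon$-isometries are stable uniformly over all graphs.\\

The proof in \cite{KT} recognises transports along a single edge and then adds the vertices one by one. With an error term this loses something at each vertex, and it says nothing about atoms smaller than $\eta$. We therefore work with transports along many edges at once. In Section \ref{s:prel} we show that these are almost preserved. The tool is the convexity of $d_p^p(\beta,\cdot)$ along linear segments, which Lenze \cite{Lenze} used to recognise Dirac measures over geodesic spaces. The proof of the theorem then has three steps.
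\begin{itemize}
\item[\underline{Step 1.}] For each measure, give each vertex a score which records whether $\Phi$ acts on it as $\psi$ does. Most scores are close to $0$ or $1$, by the Fourier analysis of the linearity test \cite{BLR,BCHKS} (compare also \cite{Farah}).
\item[\underline{Step 2.}] Use a fixed point theorem to relocate a mass of size $O(\eta)$ so that all scores become at least $1/2$.
\item[\underline{Step 3.}] Carry out this relocation in $O(D^{p/(p+1)})$ rounds, each changing the image by $O(\eta)$ in total variation.
\end{itemize}

\section{Technical preliminaries}\label{s:prel}

Throughout, $1\le p<\infty$ is fixed and $X,Y$ are graph metric spaces, with both metrics denoted by $\varrho$. Measures are viewed as functions on the vertices. We write $|\alpha|$ for the total mass of a nonnegative measure, $\alpha|_S$ for a restriction and $\alpha\wedge\beta$ for a pointwise minimum. For $\mu,\nu\in\Wp(X)$ put
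\[
c(\mu,\nu)=d_p^p(\mu,\nu)=\min\EE\varrho^p(U,V),\qquad
\tau(\mu,\nu)=|(\mu-\nu)_+|=\max_{A}\big(\mu(A)-\nu(A)\big),
\]
where $U,V$ have laws $\mu,\nu$. Since $\tau(\mu,\nu)=\min\PP(U\ne V)$, we have $\tau\le c$. We use the following standard facts \cite{Villani}: couplings can be glued along a common marginal; $c$ is jointly convex; finitely supported measures are dense; and $d_1(\mu,\nu)=\KR{\mu-\nu}$ for the Kantorovich--Rubinstein norm.

A \emph{move} is a finite nonnegative measure $\pi$ on $X\times X$. Its first and second marginals are $\pi^-$ and $\pi^+$, and we put $\partial\pi=\pi^+-\pi^-$ and $\|\pi\|=\int\varrho^p\,d\pi$. If $\pi^-\le\mu$, then $c(\mu,\mu+\partial\pi)\le\|\pi\|$. An \emph{optimal move} from $\mu$ to $\nu$ is the off-diagonal part of an optimal coupling, so it satisfies $\pi^-\le\mu$ and $\pi^+\le\nu$.

\begin{definition}
An \emph{$\eta$-correspondence} is a relation $\sim$ between $\Wp(X)$ and $\Wp(Y)$ in which every element of either space has a partner, and
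\begin{equation}\label{e:corr}
|c(\mu,\nu)-c(\mu',\nu')|\le\eta
\end{equation}
whenever $\mu\sim\mu'$, $\nu\sim\nu'$ and $\min\{d_p(\mu,\nu),d_p(\mu',\nu')\}\le4$.
\end{definition}

Fix an $\eta$-correspondence with $0<\eta\le1/30$. Primed measures live on $Y$. When one of $\xi,\xi'$ has been introduced, the other denotes a partner of it. The definition is symmetric, so each statement below has a \emph{mirror} version with $X$ and $Y$ interchanged. By convexity, if $\gamma'=(1-t)\zeta'+t\xi'$ and $\beta$ is within distance $4$ of $\gamma,\zeta$ and $\xi$, then
\begin{equation}\label{e:conv}
c(\beta,\gamma)\le(1-t)c(\beta,\zeta)+t\,c(\beta,\xi)+2\eta .
\end{equation}
We shall twice use the following observation.
\begin{itemize}
\item[(O)] If $|\alpha|>3a>0$ and $\min\{\alpha(T),\alpha(T^c)\}\le a$ for every set $T$, then $\alpha$ has mass at most $a$ outside some vertex.
\end{itemize}
Indeed, some atom exceeds $a$, since otherwise a finite set would have mass in $(a,2a]$.

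\begin{proposition}\label{p:dirac}
There is an isometry $\psi$ of $X$ onto $Y$ with $c(\delta_x',\delta_{\psi(x)})\le5\eta$ for all $x$. The mirror statement holds with $\psi^{-1}$. Here \eqref{e:corr} is needed only when one of the two distances is at most $1$.
\end{proposition}

\begin{proof}
Let $\delta_x\sim\mu'$, and let $v$ be a signed measure with $\mu'\pm v\in\Wp(Y)$. The function $F(t)=\max_\pm c(\mu',\mu'\pm tv)$ is continuous on $[0,1]$, and $F(0)=0$. Suppose that $F(t)\le1/3$, and let $\mu_\pm\sim\mu'\pm tv$. Then $c_\pm=c(\delta_x,\mu_\pm)\le1/2$, so $\mu_\pm(x)\ge1/2$, and $\beta=\mu_++\mu_--\delta_x$ is a probability measure. We have $c(\beta,\delta_x)=c_++c_-$ and $c(\beta,\mu_\pm)\le c_\mp$. Thus \eqref{e:conv} gives $c_++c_-\le4\eta$, and so $F(t)\le5\eta<1/3$. By continuity, $F(1)\le5\eta$.

If $\mu'(T)\le1/2$, we may take $v=\mu'-\mu'(\cdot\,|\,T^c)$, which gives
\[
\mu'(T)\le c\big(\mu',\mu'(\cdot\,|\,T^c)\big)\le5\eta .
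\]
By (O), some vertex $y$ has $\mu'(y)\ge1-5\eta$, and the choice $T=Y\setminus\{y\}$ gives $c(\mu',\delta_y)\le5\eta$. Two partners of $\delta_x$ are within cost $\eta$, so $\psi(x)=y$ is well defined. A partner of $\delta_y$ is within cost $6\eta$ of $\delta_x$, so the mirror construction sends $y$ to $x$. By symmetry the two maps are inverse to each other. For adjacent $x_1,x_2$, every coupling of $\delta_{x_1}'$ and $\delta_{x_2}'$ has mass at least $1-10\eta$ at $(\psi(x_1),\psi(x_2))$. Hence $\varrho^p(\psi(x_1),\psi(x_2))\le(1+\eta)/(1-10\eta)<2$. So $\psi$ preserves adjacency, and so does $\psi^{-1}$.
\end{proof}

For numbers, $a\preceq b$ means $a\le b+O(\eta)$. For measures, $\alpha\preceq\beta$ means $|(\alpha-\beta)_+|=O(\eta)$. The symbol $\simeq$ means $\preceq$ in both directions. \emph{The implied constants in a conclusion depend only on $p$ and on the implied constants in the hypotheses.}

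\begin{definition}
A move $u$ is \emph{simple} if it is carried by pairs of adjacent vertices and $u^-\wedge u^+=0$. If also $u^-\le\mu$ and $\nu=\mu+\partial u$, then $(\mu,\nu)$ is a \emph{step}; in this case $c(\mu,\nu)=\tau(\mu,\nu)=|u|$. The step is \emph{exhaustive} if $\nu$ vanishes on $\supp u^-$. A pair $(\mu,\nu)$ is a \emph{near-step} if $c(\mu,\nu)\preceq\tau(\mu,\nu)$. Its \emph{source} is $(\mu-\nu)_+$ and its \emph{sink} is $(\nu-\mu)_+$.
\end{definition}

The neighbouring pairs of \cite{KT} are the steps that use a single edge.

\begin{proposition}\label{p:core}
(i) Let $(\mu,\nu)$ be a near-step and $\pi$ an optimal move. There is a simple move $u\le\pi$, called a \emph{core}, such that $\|\pi-u\|\preceq0$, $u^-\simeq(\mu-\nu)_+$, $u^+\simeq(\nu-\mu)_+$, and
\[
c(\mu+\partial v,\nu)\le c(\mu,\nu)-|v|\preceq|u-v|\qquad(0\le v\le u).
\]
(ii) If $\tau(\mu,\xi)+\tau(\xi,\nu)\preceq\tau(\mu,\nu)$, then $(\mu-\xi)_+\preceq(\mu-\nu)_+$ and $(\xi-\mu)_+\preceq(\nu-\mu)_+$.
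\end{proposition}

\begin{proof}
(i) Let $A=\{\mu>\nu\}$, and let $u$ be the restriction of $\pi$ to the adjacent pairs in $A\times A^c$. As $\pi(A\times A^c)\ge\tau(\mu,\nu)$, we have $\|\pi\|\ge2\tau(\mu,\nu)-|u|$. Hence $\|\pi-u\|\preceq0$, which implies the assertions about $u^\pm$. The move $\pi-v$ takes $\mu+\partial v$ to $\nu$.

(ii) We have $(\mu-\xi)_++(\xi-\nu)_+\ge(\mu-\nu)_+$, and the total masses differ by $O(\eta)$. The same holds for the negative parts.
\end{proof}

We often \emph{trim} a move $u$: given $\alpha,\beta\ge0$, scaling down rows and columns gives $v\le u$ with $v^-\le\alpha$, $v^+\le\beta$ and $|u-v|\le|(u^--\alpha)_+|+|(u^+-\beta)_+|$.

The next inequality concerns the partners of a linear segment. If they bring mass into a set at nearly full speed after time $t$, then they do so before time $t$ as well.

\begin{proposition}\label{p:test}
Let $c(\zeta',\xi')\le s\le2$, $0<t<1$ and $\gamma'=(1-t)\zeta'+t\xi'$. Then for every $E\subseteq X$,
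\[
\gamma(E)-\zeta(E)\succeq t\Big[s-2^{p+1}\big(s-\xi(E)+\gamma(E)\big)\Big].
\]
\end{proposition}

\begin{proof}
Let $G,Z,U$ have laws $\gamma,\zeta,\xi$, with $(G,Z)$ and $(G,U)$ optimal. The variable $V=\varrho^p(G,Z)+\varrho^p(G,U)$ has $\EE V\le s+2\eta$. Put
\[
\Omega=\{Z=G\notin E,\ U\in E,\ \varrho(G,U)=1\},\qquad q=\PP(\Omega),\qquad a=\xi(E)-\gamma(E).
\]
The event $\{G\notin E,\ U\in E\}$ has probability at least $a$. On it, $V=1$ if $\Omega$ occurs and $V\ge2$ otherwise. So $s+2\eta\ge2a-q$, and $r=s+2\eta-q$ satisfies $0\le r\le2(s-a)+4\eta$.

Let $\beta$ be the law of the variable equal to $U$ on $\Omega$ and to $Z$ elsewhere. Then $c(\beta,\zeta)\le q$, and
\[
c(\beta,\xi)\le2^{p-1}\EE[V;\Omega^c]\le2^{p-1}r,\qquad q+\zeta(E)-\gamma(E)\le c(\beta,\gamma)\le\EE V .
\]
All three distances are at most $4$, so \eqref{e:conv} gives
$\gamma(E)-\zeta(E)\ge t(q-2^{p-1}r)-2\eta\ge t(s-2^pr)-2\eta$.
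\end{proof}

\begin{proposition}\label{p:step}
Let $(\mu,\nu)$ be a near-step.
\begin{itemize}
\item[(i)] The pair $(\mu',\nu')$ is a near-step, and $\tau(\mu',\nu')\simeq\tau(\mu,\nu)$.
\item[(ii)] If $c(\mu,\xi)+c(\xi,\nu)\preceq\tau(\mu,\nu)$, then $(\mu'-\xi')_+\preceq(\mu'-\nu')_+$.
\item[(iii)] If $(\mu,\nu)$ is an exhaustive step, then $(\mu'-\nu')_+\simeq\mu'|_T$ for some $T\subseteq Y$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $\eta$ is small in terms of $p$, as the assertions are trivial otherwise.\\

\noindent\emph{Exhaustive steps.} Let $(\mu,\nu)$ be an exhaustive step and $A$ the support of its source. Thus $\nu(A)=0$ and $\mu(A)=c(\mu,\nu)$. We claim that every move $\omega$ in $Y$ with $\omega^+\le\nu'/2$, $\omega^-\le2\nu'$ and $\|\omega\|\le1$ satisfies
\begin{equation}\label{e:star}
c(\mu',\nu')-c(\mu',\nu'-\partial\omega)\preceq(1-2^{-p-2})\|\omega\| .
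\end{equation}
Put $t=2^{-p-2}$, $\xi'=\nu'-\partial\omega$ and $\zeta'=\xi'+\partial\omega/(1-t)$. Since $\omega^-/(1-t)\le\omega^-+\nu'/2\le\xi'$, these are probability measures with $c(\zeta',\xi')\le s=\|\omega\|/(1-t)$. Also $\nu'=(1-t)\zeta'+t\xi'$. Proposition \ref{p:test} with $E=A$ gives $\xi(A)\preceq(1-2t)s\le(1-t)\|\omega\|$. If the left side of \eqref{e:star} is positive, it is $\preceq\mu(A)-c(\mu,\xi)\le\xi(A)$. This proves the claim.

Let $\pi$ be an optimal move from $\mu'$ to $\nu'$, and choose $\omega\le\pi/2$ with $\omega^-=(\pi^-\wedge\nu')/2$. The left side of \eqref{e:star} is at least $\|\omega\|$, so
\begin{equation}\label{e:sing}
|\pi^-\wedge\nu'|\preceq0 .
\end{equation}
Put $\alpha=(\mu'-\nu')_+\le\pi^-$ and $T=\{\alpha>\mu'/2\}$. At each vertex, $\alpha$ and $\mu'|_T$ differ by exactly $\alpha\wedge\nu'$. This proves (iii).\\

\noindent\emph{Long jumps.} Assume in addition that $(\nu,\mu)$ is exhaustive. Let $\kappa$ be the restriction of $\pi$ to $\{\varrho\ge2\}$, and put $\Lambda=\|\kappa\|$. We shall prove that $\Lambda\preceq0$. For $(x,y)\in\supp\kappa$ choose $z=z(x,y)$ on a geodesic from $x$ to $y$, at distance at least $\varrho(x,y)/3$ from both ends. Let $\kappa_1$ be the image of $\kappa$ under $(x,y)\mapsto(x,z)$.

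If $p>1$, put $\xi'=\mu'+\partial\kappa_1$. The assertion follows from
\[
\|\pi\|\preceq\tau(\mu,\xi)+\tau(\xi,\nu)\preceq c(\mu',\xi')+c(\xi',\nu')\le\|\pi\|-\Lambda+(2/3)^{p-1}\Lambda .
\]

Let $p=1$. We show that the points $z$ can be transported cheaply into $2\mu'+2\nu'$, and then apply \eqref{e:star}. Let $h=1/(8k)$, where the integer $k$ is fixed so that $360\sqrt h\le1/6$. Put
\[
\gamma_0'=\nu'-\partial\kappa,\qquad\gamma'=\nu'-\tfrac12\partial\kappa,\qquad\zeta'=\gamma'+h\,\partial\kappa_1,\qquad\gamma_1'=\gamma'+h\,\partial\kappa .
\]
Note that $\gamma_0'=\mu'+\partial(\pi-\kappa)\le\mu'+\nu'$, and hence $\gamma'\le\mu'+\nu'$. The consecutive distances in the chain $\mu',\gamma_0',\gamma',\zeta',\gamma_1',\nu'$ are at most
\[
\|\pi\|-\Lambda,\quad\Lambda/2,\quad h\|\kappa_1\|,\quad h(\Lambda-\|\kappa_1\|),\quad(\tfrac12-h)\Lambda ,
\]
and these numbers add up to $\|\pi\|\simeq\mu(A)-\nu(A)$. So along the chain of partners the mass of $A$ drops by these amounts, up to $O(\eta)$. In particular, consecutive partners form near-steps, and the measures decrease on $A$ and increase on $A^c$ in the sense of $\preceq$.

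For $S\subseteq A$, apply Proposition \ref{p:test} to $\gamma_1'=(1-2h)\gamma'+2h\nu'$ with $s=\Lambda/2$ and $E=A^c\cup S$. Since $\nu(E)-\gamma_1(E)\succeq s-h\Lambda-\gamma(S)$, we get
\[
(\gamma-\gamma_1)(S)\preceq8h\big(\gamma(S)+h\Lambda\big).
\]
For $S\subseteq A^c$, apply it to $\gamma'=(1-t)\gamma_1'+t\gamma_0'$ with $t=h/(\frac12+h)$, $s=(\frac12+h)\Lambda$ and $E=A\cup S$. This gives the same bound for $(\gamma_1-\gamma)(S)$. Thus the source and the sink of $(\gamma,\zeta)$ each exceed $8h\gamma$ by a mass $\preceq8h^2\Lambda$. Trimming a core, we find a simple move $u$ with
\[
u^-+u^+\le8h\gamma,\qquad|u|\preceq h\Lambda,\qquad c(\gamma+\partial u,\zeta)\preceq16h^2\Lambda .
\]

Put $v=\partial u$, $\beta_\pm=\gamma\pm v$ and $\chi'=(\beta_+'+\beta_-')/2$. Then $c(\beta_\pm,\chi)\preceq|u|=\tau(\beta_-,\beta_+)/2$. By Proposition \ref{p:core}, a core of $(\beta_-,\chi)$ can be trimmed to a move $u_0$ with $u_0^\pm\le2u^\pm$ and $c(\beta_-+\partial u_0,\chi)\preceq0$. Write $\beta_-+\partial u_0=\gamma+w$. At each vertex both $v$ and $w$ have absolute value at most $\gamma/k$, and their norms are at most $3|u|\le12h$. So for integers $i\ge0$ and $j$ with $i+|j|<k$, we may use $\beta=\gamma+jv-iw$ in \eqref{e:conv}:
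\[
\KR{jv-(i+1)w}\preceq\tfrac12\KR{(j-1)v-iw}+\tfrac12\KR{(j+1)v-iw}.
\]
Iterate this $k$ times. A simple random walk has mean displacement at most $\sqrt k$ at time $k$, so $k\KR w\preceq\sqrt k\,|u|$. Hence $c(\chi',\gamma')\preceq3h^{3/2}\Lambda$, and
\[
\KR{\zeta'+\beta_-'-2\gamma'}\le c(\zeta',\beta_+')+2c(\chi',\gamma')\preceq12h^{3/2}\Lambda .
\]

Now $\zeta'\ge h\kappa_1^+$. Restrict an optimal coupling of $\zeta'+\beta_-'$ and $2\gamma'$ to this part, and glue it to $h\kappa$. We obtain a measure $\Theta$ on triples $(x,y,\hat z)$ whose $(x,y)$-marginal is $h\kappa$, whose $\hat z$-marginal is at most $2\nu'+2\mu'$, and for which
\[
R=\int\varrho(z,\hat z)\,d\Theta\preceq12h^{3/2}\Lambda .
\]
Split it as $\Theta_1+\Theta_2$, with $\hat z$-marginals at most $2\nu'$ and $2\mu'$ respectively. Put $L_1=\int\varrho(z,y)\,d\Theta_1$ and $L_2=\int\varrho(x,z)\,d\Theta_2$. The $(\hat z,y)$-marginal $\omega$ of $\Theta_1$ is admissible in \eqref{e:star}, and
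\[
\|\omega\|\le L_1+R,\qquad c(\mu',\nu'-\partial\omega)=\KR{\partial\pi-\partial\omega}\le\|\pi\|-L_1+R .
\]
So $L_1-R\preceq\frac78(L_1+R)$, that is, $L_1\preceq15R$. The step $(\nu,\mu)$ gives $L_2\preceq15R$ in the same way. Therefore $h\Lambda/3\le L_1+L_2\preceq360h^{3/2}\Lambda\le h\Lambda/6$, and $\Lambda\preceq0$.

For every $p$, it now follows from \eqref{e:sing} that
\begin{equation}\label{e:tau}
\tau(\mu',\nu')=|\pi|-|\pi^-\wedge\pi^+|\succeq\|\pi\|-\Lambda\succeq\tau(\mu,\nu).
\end{equation}

\noindent\emph{The general case.} Let $(\mu,\nu)$ be any step, given by $u$. Choose moves $u_1,u_2$ carried by $\supp u$ with $u_1^-=\nu|_{\supp u^-}$ and $u_2^+=\mu|_{\supp u^+}$. The pair $(\mu-\partial u_2,\nu+\partial u_1)$ is a step, given by $u_2+u+u_1$, and it is exhaustive in both directions. By \eqref{e:tau} and the triangle inequality,
$|u_2|+|u|+|u_1|\preceq|u_2|+\tau(\mu',\nu')+|u_1|$.
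So $\tau(\mu',\nu')\succeq\tau(\mu,\nu)$ for steps, and by passing to a core also for near-steps. As $c(\mu',\nu')\preceq\tau(\mu,\nu)$, this proves (i). Part (ii) follows from (i) and Proposition \ref{p:core}(ii).
\end{proof}

Next we show that the source of a near-step determines the source of its partner, wherever the mass is sent.

\begin{proposition}\label{p:source}
For $i=1,2$ let $(\mu,\nu_i)$ be a near-step with source $\alpha_i$, and let $\sigma_i$ be the source of $(\mu',\nu_i')$.
\begin{itemize}
\item[(i)] If $\alpha_1\preceq\alpha_2$, then $\sigma_1\preceq\sigma_2$.
\item[(ii)] If $\alpha_1\wedge\alpha_2\simeq0$, then $\sigma_1\wedge\sigma_2\simeq0$.
\item[(iii)] If $\nu_1=\mu+\mu(x)(\delta_{\hat x}-\delta_x)$ for adjacent $x,\hat x$, then $\sigma_1\simeq\mu(x)\delta_{\psi(x)}$.
\end{itemize}
\end{proposition}

\begin{proof}
For a simple move $u$ with $u^-\le\mu$, let $\sigma(u)$ be the source of $(\mu',(\mu+\partial u)')$. By Proposition \ref{p:step}, $|\sigma(u)|\simeq|u|$, and $v\le u$ implies $\sigma(v)\preceq\sigma(u)$. Let $u|_S$ be the part of $u$ starting in $S$. Let $\overline u\ge u$ be the exhaustive move obtained by multiplying each nonzero row $u(x,\cdot)$ by $\mu(x)/u^-(x)$. The same notation is used for moves from $\mu'$.\\

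\noindent\emph{Claim A.} For every such $u$ and every $T\subseteq Y$ there are $S\subseteq\supp u^-$ and a simple move $w$ with
\[
w^-=\mu|_S,\qquad\sigma(w)\preceq\mu'|_T,\qquad\sigma(u)(T)\preceq u^-(S).
\]
Let $v$ be the part starting in $T$ of a core of $(\mu',(\mu+\partial u)')$, so that $|v|\simeq\sigma(u)(T)$. Put $\xi'=\mu'+\partial v$ and $\chi'=\mu'+\partial\overline v$. By the mirror of Proposition \ref{p:step}, $(\mu-\chi)_+\simeq\mu|_{S_0}$ for some $S_0$, and $(\mu-\xi)_+$ has mass $\simeq|v|$ and is $\preceq$ both $u^-$ and $\mu|_{S_0}$. Hence $|v|\preceq u^-(S_0)$. Let $w_0$ be a core of $(\mu,\chi)$, and put
\[
S=S_0\cap\supp w_0^-\cap\supp u^-,\qquad w=\overline{w_0|_S}.
\]
Since $w_0^-\simeq\mu|_{S_0}$, we have $u^-(S)\simeq u^-(S_0)$, and $w$ exceeds $w_0|_S$ by a mass $O(\eta)$. Finally, $\sigma(w)\simeq\sigma(w_0|_S)\preceq(\mu'-\chi')_+\le\mu'|_T$.\\

\noindent\emph{Claim B.} If $w_1,w_2$ are simple and $w_1^-=w_2^-=\mu|_S$, then $\sigma(w_1)\simeq\sigma(w_2)$.

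The move $w_3=(w_1+w_2)/2$ is also simple and exhaustive. So $\sigma(w_i)\simeq\mu'|_{T_i}$ with $\mu'(T_i)\simeq\mu(S)$ for $i=1,2,3$. The move $u=w_1/2$ lies below $w_1$ and $w_3$, whence $\sigma(u)(T_1\cap T_3)\simeq\mu(S)/2$. Claim A gives $S_*\subseteq S$ with $\mu(S)/2\preceq\mu(S_*)/2$ and $\mu(S_*)\preceq\mu'(T_1\cap T_3)$. Thus $\mu'|_{T_1}\simeq\mu'|_{T_3}$, and likewise $\mu'|_{T_2}\simeq\mu'|_{T_3}$.\\

(i) Passing to cores and trimming, we may assume that $\nu_i=\mu+\partial u_i$ with $u_i$ simple and $u_1^-\le u_2^-$. Apply Claim A to $u_1$ and $T=\{\sigma_1>\sigma_2\}$. By Claim B,
$\sigma(u_2|_S)\preceq\sigma(\overline{u_2|_S})\simeq\sigma(w)\preceq\mu'|_T$.
Since also $\sigma(u_2|_S)\preceq\sigma_2$, we get $\sigma_2(T)\succeq u_2^-(S)\ge u_1^-(S)\succeq\sigma_1(T)$.

(ii) Trimming a core gives a step from $\mu'$ with source $\simeq\sigma_1\wedge\sigma_2$. By the mirror of (i), the source of its partner is $\preceq\alpha_1\wedge\alpha_2$. The two sources have almost the same mass.

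(iii) For $T\subseteq Y$ take steps from $\mu'$ with sources $\simeq\sigma_1|_T$ and $\simeq\sigma_1|_{T^c}$. By the mirrors of (i) and (ii), the sources of their partners are $\preceq\mu(x)\delta_x$ and almost disjoint. So $\min\{\sigma_1(T),\sigma_1(T^c)\}\preceq0$, and (O) gives $\sigma_1\simeq\mu(x)\delta_y$ for some $y$.

We may assume that $\mu(x)\ge K\eta$ for a large constant $K$. Apply the preceding argument to the steps from $(1-t)\mu+t\delta_x$ to $(1-t)\nu_1+t\delta_{\hat x}$, obtaining vertices $y_t$ for $0\le t\le1$. For close values of $t$ the sources of the partners are $\simeq$ each other. For large $K$ it follows that $y_t$ is locally constant, and that $y_1=\psi(x)$ by Proposition \ref{p:dirac}.
\end{proof}

The last proposition lets a small mass cross many edges of an empty region at the price of a single error $O(\eta)$.

\begin{proposition}\label{p:jump}
Let $G\subseteq X$ and let $\ell\ge1$ be an integer. Let $\Theta$ be a measure on the paths $(z_0,\dots,z_{2\ell})$ with $z_0\in G$ and $\varrho(z_{2\ell},G)=2\ell$. Assume that its mass $m$ satisfies $m\preceq0$ and $m(2\ell)^p\le1$. If $\lambda\ge0$ is carried by $G$ and $\mu_k=\lambda+(z_k)_\#\Theta\in\Wp(X)$, then $\tau(\mu_0',\mu_{2\ell}')\preceq0$.
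\end{proposition}

\begin{proof}
We have $d_p(\mu_i,\mu_k)\le m^{1/p}|i-k|$, with equality for $(i,k)=(0,2\ell)$. Hence equality holds for all $i,k$.

\emph{The case $p<2$.} Put $F(\xi)=c(\mu_0,\xi)+c(\xi,\mu_{2\ell})$, and define $F'$ from $\mu_0',\mu_{2\ell}'$ in the same way. Glue optimal couplings into $(U,Z,V)$ with laws $\mu_0,\xi,\mu_{2\ell}$. The event $\{V\notin G\}$ has probability $m$, and on it $\varrho^p(U,Z)+\varrho^p(Z,V)\ge2\ell^p$. Elsewhere this sum is at least $1_{U\ne Z}+1_{Z\ne V}$. Therefore
\begin{equation}\label{e:F}
F(\xi)\succeq2m\ell^p+2\tau(\xi,\mu_\ell).
\end{equation}
Now take such a triple for $\mu_0',\mu_\ell',\mu_{2\ell}'$. Replace $Z$ by the vertex at distance $\lfloor\varrho(U,V)/2\rfloor$ from $U$ on a geodesic to $V$. This does not increase the cost, so the law $\xi'$ of $Z$ has $F'(\xi')\preceq2m\ell^p$.

On $\{U\ne V\}$ let $Z_1$ be the next vertex of the geodesic. Replacing $Z$ by $Z_1$ costs nothing if $\varrho(U,V)$ is odd, and it costs $(k+1)^p+(k-1)^p-2k^p\le2^p-2$ if $\varrho(U,V)=2k$. A uniformly random cut of $Y$ shows that the law of $(Z,Z_1)$ on $\{U\ne V\}$ dominates a simple move $\omega$ with $|\omega|\ge\PP(U\ne V)/4$. Then $\xi_1'=\xi'+\partial\omega$ has $F'(\xi_1')\preceq2m\ell^p+(2^p-2)|\omega|$. All these costs are below $4$. By \eqref{e:F} and Proposition \ref{p:step},
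\[
2|\omega|\simeq2\tau(\xi,\xi_1)\le2\tau(\xi,\mu_\ell)+2\tau(\xi_1,\mu_\ell)\preceq(2^p-2)|\omega| .
\]
As $p<2$, we get $\PP(U\ne V)\preceq0$.

\emph{The case $p\ge2$.} Fix an optimal coupling $(U,Z)$ of $\mu_0',\mu_\ell'$, and put $R=\varrho(U,Z)$. For an integer $k\in[\ell/2,\ell]$, glue to it an optimal coupling $(Z,V)$ of $\mu_\ell',\mu_{\ell+k}'$. Put $Q=\frac\ell k\varrho(Z,V)$ and $t=\ell/(\ell+k)\in[\frac12,\frac23]$. By uniform convexity of the $p$-th power, there is $a_p>0$ with
\[
a_p|R-Q|^p\le tR^p+(1-t)Q^p-\big(tR+(1-t)Q\big)^p .
\]
Here $\EE R^p\simeq\EE Q^p\simeq m\ell^p$. Since $tR+(1-t)Q\ge t\varrho(U,V)$, the last power has expectation $\succeq m\ell^p$. So $\EE|R-Q|^p\preceq0$. As $kQ/\ell$ is an integer,
\[
\PP\big(\operatorname{dist}(kR/\ell,\mathbb Z)\ge1/4\big)\preceq0 .
\]
Replacing $k$ by $\ell-k$ extends this to all $0\le k<\ell$. If $\ell$ does not divide $R$, the event occurs for at least a third of these $k$. Averaging gives $\PP(0<R<\ell)\preceq0$, and Markov's inequality gives $\PP(R\ge\ell)\preceq m\preceq0$. Thus $\tau(\mu_0',\mu_\ell')\preceq0$. Reversing the sequence gives $\tau(\mu_\ell',\mu_{2\ell}')\preceq0$.
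\end{proof}

\section{The main result}

\begin{theorem}\label{t:main}
For every $p\ge1$ there is a constant $C_p$ with the following property. Let $X,Y$ be countable graph metric spaces, and let $\sim$ be an $\eta$-correspondence between $\Wp(X)$ and $\Wp(Y)$ with $0\le\eta\le1/30$. Then there is an isometry $\psi$ of $X$ onto $Y$ such that for all $\mu\sim\mu'$, all integers $D\ge1$ and all $A\subseteq X$ of diameter at most $D$,
\begin{equation}\label{e:main}
|\mu'(\psi(A))-\mu(A)|\le C_p\,\eta\,D^{\frac p{p+1}} .
\end{equation}
If $\supp\mu$ has diameter at most $D$, then also
\begin{equation}\label{e:main2}
d_p(\mu',\psi_\#\mu)\le C_p\,\eta^{\frac1p}\,D^{\frac{p+2}{p+1}} .
\end{equation}
\end{theorem}

\begin{proof}
Let $\psi$ be given by Proposition \ref{p:dirac}. It does not depend on $\eta$, so we may assume $\eta>0$. We may also assume that $X$ has at least two vertices. By symmetry, for \eqref{e:main} it suffices to bound $\mu(A)-\mu'(\psi(A))$ from above. By approximation, we may take $A$ and $\supp\mu$ finite. Splitting $A$ according to a proper two-colouring of a spanning tree of $X$, we may assume that each $x\in A$ has a neighbour $\hat x\notin A$.\\

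\noindent\underline{Step 1.} We attach a score $b_\nu:A\to[-1,1]$ to each $\nu\in\Wp(X)$. For $T\subseteq A$, let $\nu_T'$ arise from $\nu'$ by moving all mass from $\psi(x)$ to $\psi(\hat x)$ for each $x\in T$. This is an exhaustive step. Put $s(T)=(\nu-\nu_T)_+$. By the mirror of Proposition \ref{p:step}, we can fix a set $M(T)\subseteq X$ with
\[
s(T)\simeq\nu|_{M(T)},\qquad|s(T)|\simeq\nu'(\psi(T)).
\]
With $T$ a uniformly random subset of $A$, define
\[
b_\nu(x)=1-2\,\PP\big(1_{M(T)}(x)\ne1_T(x)\big).
\]
We claim that $b=b_\nu$ satisfies
\begin{gather}
\sum_{x\in A}\nu(x)\,b(x)^2\big(1-b(x)\big)\preceq0,\label{e:b1}\\
\nu(x)\big(1-b(x)\big)\preceq0\quad\text{for each }x\in A,\label{e:b2}\\
\nu(A)-\nu'(\psi(A))\preceq\sum_{x\in A}\nu(x)\big(1-b(x)\big).\label{e:b3}
\end{gather}

For disjoint $T_1,T_2$, the mirror of Proposition \ref{p:source} shows that $s(T_1)$ and $s(T_2)$ are almost disjoint and $\preceq s(T_1\cup T_2)$. Comparing masses gives $s(T_1\cup T_2)\simeq s(T_1)+s(T_2)$. So for arbitrary $T_1,T_2$,
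\[
s(T_1)+s(T_2)\simeq s(T_1\triangle T_2)+2s(T_1\cap T_2).
\]
Put $f_x(T)=(-1)^{1_{M(T)}(x)}$. Then $f_x(T_1)f_x(T_2)f_x(T_1\triangle T_2)=1$ for all $x$ outside a set of $\nu$-measure $O(\eta)$. Expand $f_x(T)=\sum_{S\subseteq A}\hat f_x(S)(-1)^{|S\cap T|}$. The mean of the triple product over $T_1,T_2$ is $\sum_S\hat f_x(S)^3$, and $\sum_S\hat f_x(S)^2=1$. Hence
\[
\sum_{x\in A}\nu(x)\sum_S\hat f_x(S)^2\big(1-\hat f_x(S)\big)\preceq0 .
\]
All terms are nonnegative and $b(x)=\hat f_x(\{x\})$, which proves \eqref{e:b1}.

Proposition \ref{p:source}(iii) and its mirror give $\nu(x)\delta_x\preceq\nu'(\psi(x))\delta_x\simeq s(\{x\})$. The measure $s(\{x\})$ is $\preceq s(T)$ if $x\in T$, and almost disjoint from $s(T)$ otherwise. So a single $T$ with $1_{M(T)}(x)\ne1_T(x)$ forces $\nu(x)\preceq0$. This proves \eqref{e:b2}. For \eqref{e:b3}, note that
\[
\tfrac12\nu'(\psi(A))\simeq\EE\,\nu(M(T))\ge\tfrac12\nu(A)-\tfrac12\sum_{x\in A}\nu(x)\big(1-b(x)\big).
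\]

The score is almost continuous:
\begin{equation}\label{e:b4}
c(\nu,\xi)\le\eta\quad\Longrightarrow\quad\sum_{x\in A}\nu(x)\,|b_\nu(x)-b_\xi(x)|\preceq0 .
\end{equation}
Indeed, $\nu_T'$ and $\xi_T'$ are the images of $\nu'$ and $\xi'$ under the same $3$-Lipschitz map of $Y$. So $c(\nu_T',\xi_T')\le2\cdot3^p\eta$ and $\tau(\nu_T,\xi_T)\preceq0$. The sets $M(T)$ for $\nu$ and $\xi$ therefore differ by a set of $\nu$-measure $O(\eta)$.\\

\noindent\underline{Step 2.} We find a measure $\nu$ with $\tau(\mu,\nu)\preceq0$ and $\nu(A)\preceq\nu'(\psi(A))$. For $0<m<\mu(A)$, let $\mathcal K$ be the set of pairs $(e,r)$ of nonnegative measures of mass $m$ such that $e$ is carried by $A$ and $r\le\mu$. It is a finite-dimensional compact convex set. To $(e,r)$ we associate $\nu=\mu-r+e$.

Cover $\mathcal K$ by finitely many sets $\{c(\nu,\nu_j)<\eta\}$, take a subordinate partition of unity $(\varphi_j)$, and put $b=\sum_j\varphi_jb_{\nu_j}$. Then $b$ depends continuously on $(e,r)$. By \eqref{e:b4} it still satisfies \eqref{e:b1}--\eqref{e:b3}, with errors at most $C_0\eta$, where $C_0>0$ depends only on $p$. Choose $m=11C_0\eta$. If $\mu(A)\le m$, there is nothing to prove.

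Order $A$ linearly. Call $x\in A$ \emph{eligible} at $(e,r)$ if $b(y)\ge1/2$ for all $y<x$, and either $b(x)\le1/2$ or $x=\max A$. An eligible vertex always exists, and eligibility is a closed condition. Assign to $(e,r)$ the set of all $(e_1,r_1)\in\mathcal K$ such that $e_1$ is carried by eligible vertices and $r_1$ minimises $\KR{r_1-e}$. This set-valued map has a closed graph and nonempty convex values. By Kakutani's theorem \cite{Kakutani}, some $(e,r)$ belongs to its own image. Fix this pair.

Let $x^*=\max\supp e$. Every other point of $\supp e$ is eligible and precedes the eligible point $x^*$, so its score is exactly $1/2$. Since $e\le\nu$, \eqref{e:b1} gives $m-e(x^*)\le8C_0\eta$. Thus $\nu(x^*)\ge3C_0\eta$, and $b(x^*)>1/2$ by \eqref{e:b2}. Hence $x^*=\max A$, and $b\ge1/2$ on all of $A$. Now \eqref{e:b1} and \eqref{e:b3} give $\nu(A)\preceq\nu'(\psi(A))$. Consequently,
\begin{equation}\label{e:red}
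\mu(A)-\mu'(\psi(A))\preceq\tau(\mu',\nu').
\end{equation}

\noindent\underline{Step 3.} We estimate $\tau(\mu',\nu')$. Let $\pi$ be a coupling of $r$ and $e$ that is optimal for the cost $\varrho$. It minimises $\int\varrho\,d\pi$ under the constraints $\pi^-\le\mu$ and $\pi^+=e$. Linear programming duality gives functions $v$ on $\supp e$ and $w\ge0$ on $\supp\mu$ such that $v(y)-w(x)\le\varrho(x,y)$, with equality on $\supp\pi$, and $w=0$ on $\supp(\mu-r)$. The function
\[
g(z)=\Big\lfloor\max_{y\in\supp e}\big(v(y)-\varrho(z,y)\big)_+\Big\rfloor
\]
is nonnegative, integer-valued and $1$-Lipschitz. It vanishes on $\supp(\mu-r)$, and $g(y)-g(x)=\varrho(x,y)$ on $\supp\pi$. View $\pi$ as a family of particles of total mass $m$ travelling along geodesics. Along each of these, $g$ increases by one at every edge. Since $\mu(A)>m$, the function $g$ vanishes somewhere on $A$. So $g\le D$ on $A$, and the geodesics have length at most $D$.

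Put $\ell=\lceil D^{1/(p+1)}\rceil$. If $m(2\ell)^p>1$, then $\eta D^{p/(p+1)}$ is bounded below in terms of $p$, and \eqref{e:main} is trivial. Assume that $m(2\ell)^p\le1$, and set
\[
\Gamma=\{z:g(z)\in4\ell\mathbb Z\},\qquad G=\Gamma\cup\{z:\varrho(z,\Gamma)>4\ell\}.
\]
We pass from $\mu$ to $\nu$ in three phases, during which $\mu-r$ rests on $\Gamma$.

First, each particle whose geodesic meets $\Gamma$ goes to the first meeting point. Each other particle goes to a nearest point of $\Gamma$ if that is within distance $4\ell$, and stays in place otherwise. This takes at most $4\ell$ rounds in which each particle crosses at most one edge. Such a round costs at most $m$, so it changes the partner by $O(\eta)$ in $\tau$. All mass now lies in $G$.

Second, in each of at most $D/(4\ell)$ rounds, every particle with a further point of $\Gamma$ on its geodesic advances by $4\ell$ edges to that point. Halfway through the round, the advancing particles are at distance exactly $2\ell$ from $\Gamma$, and hence from $G$. Proposition \ref{p:jump} applies to the first half of the round and to the reverse of the second half. So each round again changes the partner by $O(\eta)$ in $\tau$.

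Third, all particles go to their destinations one edge at a time. A geodesic that misses $\Gamma$ has length less than $4\ell$, so at most $8\ell$ rounds are needed.

Altogether $\tau(\mu',\nu')=O\big((\ell+D/\ell)\eta\big)=O\big(\eta D^{p/(p+1)}\big)$. With \eqref{e:red} this proves \eqref{e:main}.\\

It remains to deduce \eqref{e:main2}. Let $\supp\mu$ have diameter at most $D$, and pick $o\in\supp\mu$. Sending the mass outwards along geodesics from $o$, one sphere at a time, joins $\delta_o$ to $\mu$ by $D$ steps. Their partners are near-steps. Glue optimal couplings of these into $Z_0,\dots,Z_D$, where $Z_D$ has law $\mu'$. Let $J$ be the sum of $\varrho(\psi(o),Z_0)$ and of those $\varrho(Z_{j-1},Z_j)$ which exceed $1$. Then $\varrho(\psi(o),Z_D)\le D+J$, and $\|J\|_{L^p}=O(D\eta^{1/p})$ by Propositions \ref{p:dirac} and \ref{p:core}(i). Couple $Z_D$ with a variable $V$ of law $\psi_\#\mu$ so that $\PP(Z_D\ne V)=\tau(\psi_\#\mu,\mu')$. By \eqref{e:main} for subsets of $\supp\mu$, this probability is $O(\eta D^{p/(p+1)})$. Now take $L^p$ norms in $\varrho(Z_D,V)\le2D\,1_{Z_D\ne V}+J$.
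\end{proof}

\begin{corollary}\label{c:main}
Let $X,Y$ be countable graph metric spaces and $p\ge1$.
\begin{itemize}
\item[(i)] There are $\varepsilon_p,C_p>0$, depending only on $p$, such that every $\varepsilon$-isometry $\Phi:\Wp(X)\to\Wp(Y)$ with $\varepsilon\le\varepsilon_p$ satisfies \eqref{e:main} and \eqref{e:main2} for some isometry $\psi$, with $\mu'=\Phi(\mu)$ and $\varepsilon$ in place of $\eta$.
\item[(ii)] If $X$ and $Y$ are not isometric, then the Gromov--Hausdorff distance between $\Wp(X)$ and $\Wp(Y)$ is at least $1/(62p)$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The relation $d_p(\Phi(\mu),\mu')\le\varepsilon$ changes distances by at most $3\varepsilon$. It is therefore an $\eta$-correspondence with $\eta=(4+3\varepsilon)^p-4^p$.

(ii) Otherwise some correspondence changes all distances by at most $1/(31p)$. When one of the two distances is at most $1$, the costs differ by at most $\exp(1/31)-1<1/30$. So Proposition \ref{p:dirac} applies.
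\end{proof}

\section{Wasserstein spaces with exotic almost isometries}\label{s:ex}

The powers of $\eta$ in Theorem \ref{t:main}, and of $\varepsilon$ in Corollary \ref{c:main}, are optimal already for a single edge. There $\Wp(X)$ is $[0,1]$ with $c(s,t)=|s-t|$. For $0<\eta<1$, the bijection $t\mapsto t+\eta t(1-t)$ changes both $c$ and $d_p$ by at most $\eta$. It moves the midpoint, which both isometries fix, by $\eta/4$ in $\tau$ and by $(\eta/4)^{1/p}$ in $d_p$. The power of $D$ in \eqref{e:main} is optimal as well.

\begin{proposition}\label{p:tree}
For every $p\ge1$ and every integer $D\ge2$ there are a finite tree $X$ of diameter $2D$ and a bijection $\Phi$ of $\Wp(X)$ with the following properties. Its graph is an $\eta$-correspondence with $\eta=6\cdot2^pD^{-p/(p+1)}$, and for every isometry $\psi$ of $X$ some $\mu$ satisfies $\tau(\Phi(\mu),\psi_\#\mu)=1$.
\end{proposition}

\begin{proof}
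Take $D$ paths of length $D-1$ issuing from a common root, and attach two leaves $a_i,b_i$ to the end of the $i$-th path. Let $\phi_k$ be the automorphism which interchanges $a_i$ and $b_i$ for $i\le k$. Let $\mathcal M$ be the set of measures giving mass $1/D$ to each $\{a_i,b_i\}$. With $\theta=D^{-p/(p+1)}$, define
\[
k(\mu)=\big\lfloor D\big(1-\theta\,d_p(\mu,\mathcal M)\big)_+\big\rfloor,\qquad\Phi(\mu)=(\phi_{k(\mu)})_\#\mu .
\]
The map $\Phi$ preserves the distance from $\mathcal M$, so it is an involution.

Let $d$ be the smaller of $d_p(\mu,\nu)$ and $d_p(\Phi(\mu),\Phi(\nu))$. These are equal if $k(\mu)=k(\nu)$, so suppose that $k(\mu)>k(\nu)$. Then $d_p(\mu,\mathcal M)<1/\theta$, and $I=\{i:k(\nu)<i\le k(\mu)\}$ has at most $D\theta d+1$ elements. Leaves on different paths are at distance $2D$. Comparing $\mu$ with a nearest element of $\mathcal M$, we see that the leaves with index in $I$ have $\mu$-measure at most
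\[
|I|/D+(2D\theta)^{-p}\le\theta(d+2).
\]
Replacing a leaf by its twin changes its $\varrho^p$-distance from any vertex by at most $2^p$. Therefore
\begin{equation}\label{e:tree}
|c(\Phi(\mu),\Phi(\nu))-c(\mu,\nu)|\le2^p\min\{1,\theta(d+2)\},
\end{equation}
which gives the stated value of $\eta$.

The mean distance from any vertex to a measure in $\mathcal M$ is at least $D\ge1/\theta$, so $\Phi$ fixes all Dirac measures. This settles the case $\psi\ne\mathrm{id}$. For $\psi=\mathrm{id}$, note that $\Phi$ maps the uniform measure on the $a_i$ to the uniform measure on the $b_i$.
\end{proof}

One might hope that the diameter becomes irrelevant when distances of every size are almost preserved. This fails for each $p$.

\begin{proposition}\label{p:nouniform}
For every $p\ge1$ and $\varepsilon>0$ there are a finite tree $X$ and an $\varepsilon$-isometry of $\Wp(X)$ whose uniform distance from every isometry is at least $1$.
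\end{proposition}

\begin{proof}
All isometries are push-forwards. If $p>1$, take $\Phi$ from Proposition \ref{p:tree}. By \eqref{e:tree} it changes a distance by at most $2(\theta(R+2))^{1/p}$ if $d\le R$, and by at most $2^pR^{1-p}$ if $d>R$. It suffices to choose first $R$ and then $D$ large.

Let $p=1$ and $X=\{0,\dots,n\}$. Distribution functions identify $\mathcal W_1(X)$ with the nondecreasing sequences in $[0,1]^n$, under the $\ell_1$ norm. For a function $U$ on $X$, let $\nabla U$ be its sequence of increments and $\conv U$ its greatest convex minorant. Define $\Pi(\nabla U)=\nabla\conv U$, that is,
\[
(\Pi F)_k=\max_{i\le k}\ \min_{j\ge k}\frac{F_i+\dots+F_j}{j-i+1}.
\]
The map $\Pi$ preserves order and sums, so it is nonexpansive in $\ell_1$ \cite{CT}. Put
\[
H(k)=\varepsilon\sum_{j=1}^K2^{-j}\sin(2\pi2^jk/n),\qquad a=\nabla H,\qquad T_\pm F=\Pi(F\pm a).
\]
On an interval $J$ of length $|J|$, the $j$-th term of $H$ differs from its chord by at most $\varepsilon\min\{2^{1-j},\,5\cdot2^j|J|^2/n^2\}$. So $H$ differs from its chord by at most $C\varepsilon|J|/n$, with $C$ absolute.

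Let $F=\nabla U$ be nondecreasing, and put $V=\conv(U+H)$. The points where $V=U+H$ divide $[0,n]$ into intervals $J$. On each of them $V$ is affine and $V-H\le U$, with equality at the ends. Let $W$ be given on each $J$ by the greatest convex minorant of $(V-H)|_J$. On $J$, the functions $U$ and $W$ are convex, have the same chord, and lie at most $C\varepsilon|J|/n$ below it. Hence $\|\nabla W-\nabla U\|_1\le4C\varepsilon$. Since $\conv W=\conv(V-H)$,
\[
\|T_-T_+F-F\|_1=\|\Pi\nabla W-\Pi\nabla U\|_1\le4C\varepsilon .
\]
The same holds for $T_+T_-$. If $0\le F\le1$, then $\Pi(\pm a)\le T_\pm F\le1+\Pi(\pm a)$, and $\|\Pi(\pm a)\|_1\le2\max|H|\le2\varepsilon$. Truncating the values of $T_\pm F$ to $[0,1]$ thus gives nonexpansive self-maps $\Phi_\pm$ of $\mathcal W_1(X)$ which are inverse to each other up to $O(\varepsilon)$. So $\Phi_+$ is an $O(\varepsilon)$-isometry, with an absolute constant.

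The map $\Phi_+$ moves $\delta_0$ by at most $2\varepsilon$, so for large $n$ it is far from the reflection. For $F_k=\frac14+\frac k{2n}$ and $n$ large in terms of $K$, the sequence $F+a$ is increasing and lies in $[0,1]^n$. As $n\to\infty$,
\[
\|\Phi_+F-F\|_1=\|a\|_1\longrightarrow2\pi\varepsilon\int_0^1\Big|\sum_{j=1}^K\cos(2\pi2^jx)\Big|\,dx .
\]
The $L^1$ and $L^2$ norms of lacunary trigonometric sums are equivalent \cite[Chapter V]{Zygmund}, so the limit has order $\varepsilon\sqrt K$. Rescaling $\varepsilon$ and taking $K$ large completes the proof.
\end{proof}

The estimate \eqref{e:main} is thus sharp for $\eta$-correspondences, and some dependence on $D$ is necessary in \eqref{e:main2} even for $\varepsilon$-isometries. We have not determined the best dependence in the remaining cases.

\begin{problem}
What is the optimal dependence on $D$ in \eqref{e:main2}? For $\varepsilon$-isometries and $p=1$, does \eqref{e:main} hold with no dependence on $D$?
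\end{problem}

\end{document}
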